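\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand\vphi{\boldsymbol{\varPhi}}
\newcommand\spd{\textnormal{\texttt{SPdec}}}
\newcommand\suc{\mathrm{success}}
\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\ruc{r_{\mathrm{UC}}}
\newcommand\UC{{\mathrm{UC}}}
\newcommand\SP{{\mathrm{SP}}}
\newcommand\hyb{{\mathrm{hyb}}}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\sS{\mathsf S}
\newcommand\el{{[\ell]}}
\newcommand\elp{{[\ell+1]}}
\newcommand\elm{{[\ell-1]}}
\DeclareMathOperator\len{len}
\DeclareMathOperator\exc{ex}
\DeclareMathOperator\Bin{Bin}

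\begin{document}
\title{Survey Propagation Guided Decimation and the Unit Clause Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vphi$ be a random $k$-CNF with $n$ variables and $\lceil rn\rceil$ clauses. Hetterich [ICALP 2016] proved that the basic version of Survey Propagation Guided Decimation fails on $\vphi$ for $r\geq(1+o_k(1))2^k\ln(k)/k$. We remove the factor $\ln k$: there is an absolute constant $\rho_0$ such that for $r\geq\rho_02^k/k$ the success probability is exponentially small, whatever the number of message passing iterations. This order of magnitude is optimal, and for every $k\geq3$ we determine the exact density at which the algorithm first fails. If the number of iterations grows faster than $\ln^2n$, the success probability has an explicit positive limit below the Unit Clause threshold $\ruc=\frac{2^{k-1}}k(\frac{k-1}{k-2})^{k-2}$, and it tends to zero for $\ruc\leq r\leq(1+\eps_0)\ruc$, where $\eps_0>0$ is an absolute constant.
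\end{abstract}
\maketitle

\section{Introduction}

Fix $k\geq3$ and $r>0$ and put $m=\lceil rn\rceil$. The random formula $\vphi$ has $m$ clauses of length $k$, and its $km$ literals are drawn independently and uniformly from the $2n$ literals on $x_1,\ldots,x_n$. We write \emph{w.h.p.} for ``with probability tending to one as $n\to\infty$''.

For large $k$ the formula is satisfiable w.h.p.\ up to $r\sim2^k\ln2$ \cite{DSS}. Efficient algorithms are known to find a solution only up to $r\sim2^k\ln(k)/k$ \cite{Fix}. The Unit Clause algorithm satisfies clauses of length one when there are any, and otherwise assigns a variable at random. It succeeds with non-vanishing probability up to
\[
\ruc=\frac{2^{k-1}}k\left(\frac{k-1}{k-2}\right)^{k-2}\sim\frac{\mathrm e}2\cdot\frac{2^k}k,
\]
see \cite{CF,FS}. Survey Propagation \cite{BMZ,MPZ} is a far more elaborate heuristic from statistical physics, intended for densities at which the solutions form many separate clusters.

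Hetterich \cite{Het} analysed \spd, the basic version of Survey Propagation Guided Decimation, which we recall in Section~\ref{sec_alg}. It has one parameter, the number $\omega=\omega(n)$ of iterations per decimation step. Write $\suc(\varPhi)$ for the probability, over the coins of the algorithm, that \spd\ satisfies a given formula $\varPhi$. The main theorem of \cite{Het} states that $\suc(\vphi)\leq\exp(-\Omega(n))$ w.h.p.\ for $r\geq(1+o_k(1))2^k\ln(k)/k$. This left open whether \spd\ keeps up with the algorithm of \cite{Fix}. It does not.

\begin{theorem}\label{thm_1}
There is an absolute constant $\rho_0$ such that for all $k\geq3$, all $r\geq\rho_02^k/k$ and every function $\omega(n)\geq0$ we have $\suc(\vphi)\leq\exp(-\Omega(n))$ w.h.p.
\end{theorem}

The second result shows that the order $2^k/k$ cannot be improved, and it locates the onset of failure exactly. Let
\[
c(\theta)=k(k-1)2^{1-k}r\,\theta(1-\theta)^{k-2},\qquad\text{so that}\qquad\max_{0\leq\theta\leq1}c(\theta)=r/\ruc.
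\]

\begin{theorem}\label{thm_2}
There is an absolute constant $\eps_0>0$ such that the following holds for every $k\geq3$, provided that $\omega(n)/\ln^2n\to\infty$.
\begin{enumerate}
\item[(i)] If $r<\ruc$, then
\[
\lim_{n\to\infty}\Erw[\suc(\vphi)]=\exp\left(-\int_0^1\frac{c(\theta)}{4\theta(1-c(\theta))}\,d\theta\right)>0.
\]
\item[(ii)] If $\ruc\leq r\leq(1+\eps_0)\ruc$, then $\Erw[\suc(\vphi)]\to0$.
\end{enumerate}
\end{theorem}

Thus $\ruc$ is the least density at which \spd\ fails w.h.p.; for $k=3$ it equals $8/3$. We expect that \spd\ fails at \emph{every} $r\geq\ruc$, but we do not prove this. The success probability is not known to be monotone in $r$, and our theorems say nothing about $(1+\eps_0)\ruc<r<\rho_02^k/k$, an interval whose endpoints have bounded ratio.

Like \cite{Het}, we treat the basic algorithm only. The implementations that do well in experiments fix the most biased variables first and switch to local search when the surveys become trivial \cite{BMZ}. Coja-Oghlan proved the analogue of Theorem~\ref{thm_1} for Belief Propagation, and he conjectured such a bound for Survey Propagation in the form of \cite{BMZ} (see \cite[Conjecture~7]{BP}). Theorem~\ref{thm_1} proves the counterpart of that conjecture for \spd.

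To our knowledge the bound of \cite{Het} was the best available for \spd. Gamarnik and Sudan \cite{GS} treat random NAE-$k$-SAT with a bounded number of iterations. Bresler and Huang \cite{BH} prove hardness of random $k$-SAT for low degree polynomials above roughly $4.911\cdot2^k\ln(k)/k$, which covers a bounded or slowly growing number of iterations. The closest relative of Theorem~\ref{thm_2} is the analysis of Belief Propagation Guided Decimation on random $k$-XORSAT by Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin \cite{XOR}. There the algorithm coincides with Unit Clause Propagation for algebraic reasons. In $k$-SAT the two algorithms differ, and most of our work goes into comparing them.

\section{The \spd\ algorithm}\label{sec_alg}

An \emph{occurrence} $e$ in a CNF $F$ is a position in one of its clauses, and $l(e)$ is the literal in that position. We write $f\sim e$, and call $f$ a \emph{sibling} of $e$, if $f$ is another occurrence in the same clause. The factor graph has one edge per occurrence, so a variable that is repeated within a clause gives parallel edges. For $\alpha,\beta\in[0,1]$ let
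\[
\psi(\alpha,\beta)=\frac{(1-\alpha)\beta}{\alpha+\beta-\alpha\beta},\qquad\psi(0,0)=\frac12 .
\]
Starting from $\mu_e^{[0]}=1/2$, Survey Propagation (SP) computes
\[
\eta_e^\el=\prod_{f\sim e}\mu_f^\el,\qquad
\pi_l^\el=\prod_{e:\,l(e)=l}\bigl(1-\eta_e^\el\bigr),\qquad
\mu_e^\elp=\psi\bigl(\pi^\el_{\neg l(e)},\pi^\el_{l(e)\setminus e}\bigr),
\]
where $\pi_{l\setminus e}$ is the product $\pi_l$ without the factor of $e$. One reads $\mu_e$ as the probability that $l(e)$ is forced to be false, and the \emph{warning} $\eta_e$ as the probability that the clause forces $l(e)$ to be true. After $\omega$ iterations we put
\[
p_F(l)=\tfrac12\Bigl(1+\psi\bigl(\pi_l^{[\omega]},\pi_{\neg l}^{[\omega]}\bigr)-\psi\bigl(\pi_{\neg l}^{[\omega]},\pi_l^{[\omega]}\bigr)\Bigr).
\]
In the notation of \cite{Het}, $\mu_e=\mu_{x\to a}(-\mathrm{sign}(x,a))$, $\eta_e=1-\mu_{a\to x}(0)$ and $p_F(x)=\mu_x(1)+\frac12\mu_x(0)$. (Figure~1 of \cite{Het} also displays a quotient for the last quantity. The sum is the rule described and analysed there.)

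\begin{algorithm}\upshape
$\spd(\varPhi)$. Put $\varPhi_0=\varPhi$. For $t=0,\ldots,n-1$, make $x_{t+1}$ true with probability $p_{\varPhi_t}(x_{t+1})$ and false otherwise. Then delete the satisfied clauses and the false occurrences from $\varPhi_t$ to get $\varPhi_{t+1}$. Output the resulting assignment $\sigma$.
\end{algorithm}

Let $\pr_\SP$ be the joint law of $\vphi$ and the output. Direct calculation gives
\begin{gather}
\psi(\alpha,\beta)\leq1-\alpha,\qquad\psi(\alpha,\beta)+\psi(\beta,\alpha)\leq1-\alpha\beta,\label{eq_psi}\\
\psi(\mathrm e^{-g},\mathrm e^{-h})=\frac{\mathrm e^g-1}{\mathrm e^g+\mathrm e^h-1}\quad\text{is $1$-Lipschitz in each of $g,h\geq0$.}\label{eq_lip}
\end{gather}

\section{Proof of Theorem~\ref{thm_1}}\label{sec_1}

We follow the plan introduced in \cite{BP} and used in \cite{Het}. If SP gives nearly unbiased values on a randomly decimated formula, then the output of \spd\ is too close to uniform to be a solution. The new part is the way we trace SP. The argument of \cite{Het} linearises the iteration around a prescribed orbit and needs $\exp(-kr/2^k)\ll1/k$, which costs the factor $\ln k$. We do not try to locate the orbit. We show only that most variables receive about the same total warning for both signs, whatever the current messages are.

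Put $\rho=kr/2^k\geq\rho_0$. We may assume $\rho\leq k\ln2$, since otherwise the expected number of solutions is exponentially small. For $0\leq t\leq\hat t=\lfloor(1-\rho/k)n\rfloor$ let
\[
N=n-t,\qquad\lambda=kN/n,\qquad\delta=\delta_t=\exp(-\lambda/500),\qquad\eps=\delta^{10}.
\]
Then $\lambda\geq\rho\geq\rho_0$. Throughout this proof $\rho_0$ is a large absolute constant and $n$ is large.

\subsection{Comparing with the uniform distribution}
Under $\pr$ let $\sigma$ be uniform and independent of $\vphi$, and let $\vphi_t$ result from substituting $\sigma(x_1),\ldots,\sigma(x_t)$. Call $\vphi_t$ \emph{balanced} if
$\sum_{i>t}(2p_{\vphi_t}(x_i)-1)^2\leq16\delta N$.

\begin{proposition}\label{prop_bal}
For $t\leq\hat t$ we have $\pr[\vphi_t\text{ is not balanced}\,]\leq\exp(-\delta N/3)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_1}]
Let $l_s$ be the literal of $x_s$ that $\sigma$ makes true. The law of $(\vphi,l_1,\ldots,l_t)$ under $\pr_\SP$ has density $L_t=\prod_{s<t}2p_{\vphi_s}(l_{s+1})$ with respect to $\pr$. Let $\cG_t$ be the event that $\vphi_0,\ldots,\vphi_{t-1}$ are balanced. Both $L_t$ and $\cG_{t+1}$ are invariant under permutations of $x_{t+1},\ldots,x_n$. Hence
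\[
\Erw[L_{t+1}^2\one_{\cG_{t+1}}]=\Erw\bigl[L_t^2\one_{\cG_{t+1}}\bigl(1+(2p_{\vphi_t}(x_{t+1})-1)^2\bigr)\bigr]\leq(1+16\delta_t)\,\Erw[L_t^2\one_{\cG_t}].
\]
Since $\sum_{s<t}\delta_s\leq500\delta_tn/k=500\delta N/\lambda$, we get $\Erw[L_t^2\one_{\cG_t}]\leq\exp(\delta N/6)$. By Cauchy--Schwarz and Proposition~\ref{prop_bal},
\[
\pr_\SP[\cG_t\setminus\cG_{t+1}]\leq\exp(-\delta N/12)=\exp(-\Omega(n))
\]
uniformly in $t\leq\hat t$. Each of the at most $\rho n/k+1$ steps after $\hat t$ multiplies the second moment by at most $2$. So $\Erw[L_n^2\one_{\cG_{\hat t}}]\leq\exp(0.8\rho n/k)$. Moreover, $\pr[\sigma\text{ satisfies }\vphi]=(1-2^{-k})^m\leq\exp(-\rho n/k)$. Cauchy--Schwarz now gives
$\pr_\SP[\cG_{\hat t},\ \sigma\text{ satisfies }\vphi]\leq\exp(-0.1\rho n/k)$.
Thus $\Erw[\suc(\vphi)]\leq\exp(-\Omega(n))$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Tracing the messages on quasirandom formulas}
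A clause of $\vphi_t$ is \emph{typical} if its length lies in $[\lambda/10,20\lambda]$. For a set $\cA$ of clauses let $\len\cA$ be their total length. A \emph{weighting} is a map $w$ from the $2N$ literals to the grid $(\eps\mathbb Z\cap[0,1])\cup\{1\}$ whose average $\bar w$ is at most $\frac12+\frac1{40\lambda}$. Define
\[
Z_l(w)=\sum_e\min\Bigl\{\eps,\prod_{f\sim e}w(l(f))\Bigr\},
\]
where $e$ ranges over the occurrences of $l$ in typical clauses. The mean $z(w)=\Erw[Z_l(w)]$ does not depend on $l$. We call $\vphi_t$ \emph{quasirandom} if the following hold.
\begin{itemize}
\item[\textbf{Q1}] The clauses that are not typical have total length at most $\delta N$.
\item[\textbf{Q2}] Every set $\cA$ of typical clauses with $\len\cA\leq30\delta N$ contains at least $\len\cA-\delta N$ distinct variables.
\item[\textbf{Q3}] Every weighting $w$ satisfies $\sum_l|Z_l(w)-z(w)|\leq\delta^2N$.
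\end{itemize}
Conditions like \textbf{Q1} and \textbf{Q2} appear in \cite{BP,Het}. The non-linear condition \textbf{Q3} replaces the cut norm bound used there. Proposition~\ref{prop_bal} follows from the next two statements, which are proved in the appendix.

\begin{proposition}\label{prop_quasi}
For $t\leq\hat t$ the formula $\vphi_t$ is quasirandom with probability at least $1-\exp(-\delta N/3)$.
\end{proposition}

\begin{proposition}\label{prop_trace}
If $t\leq\hat t$ and $\vphi_t$ is quasirandom, then it is balanced for every value of $\omega$.
\end{proposition}

\section{Proof of Theorem~\ref{thm_2}}\label{sec_2}

We compare \spd\ with the Unit Clause algorithm for as long as unit propagation is subcritical. The notation of Section~\ref{sec_1} is no longer in force. Fix $r\leq(1+\eps_0)\ruc$, with $\eps_0$ from Proposition~\ref{prop_ideal}, and fix $\theta_0\in(0,1)$ and $\kappa>0$ such that $c\leq1-2\kappa$ on $[\theta_0,1]$. Constants may depend on $k,r,\theta_0,\kappa$. The propositions of this section are proved in the appendix.

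\subsection{The Unit Clause process}
Suppose that $x_1,\ldots,x_t$ have been assigned. Let $A_t$ be the smallest set of literals that contains the $t$ true literals and contains $l(e)$ whenever it contains $\neg l(f)$ for all siblings $f$ of $e$ in $\vphi$. It is \emph{consistent} if it contains no complementary pair. If it is inconsistent, no extension of the assignment satisfies $\vphi$.

Let $A_t$ be consistent. Its literals on unassigned variables are called \emph{implied}. The \emph{depth} of an implied literal is the round in which parallel unit propagation on $\vphi_t$ finds it, unit clauses being found in round $1$. The $N_t$ variables without a literal in $A_t$ are \emph{free}. The \emph{residual formula} $R_t$ results from making all of $A_t$ true. Its clauses have length at least two, and we call them \emph{long} if they have length at least three. Put $\Theta=N_t/n$ if $A_{t+1}$ is the first inconsistent set, and $\Theta=0$ if there is none. Let $T$ be the first $t$ such that $A_t$ is inconsistent or $N_t\leq\theta_0n$.

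Under the law $\pr_\UC$, the variable $x_{t+1}$ receives its implied value if it has one, and a fair coin decides otherwise. After an inconsistency all values are fair coins. This is the Unit Clause algorithm. The following computation is of a well-known kind, cf.\ \cite{XOR,DM,FS}. We include it because repeated variables affect the constant.

\begin{proposition}\label{prop_uc}
We have $\pr_\UC[\Theta\leq\theta_0]\to\exp(-I(\theta_0))$, where $I(\theta_0)=\int_{\theta_0}^1\frac{c(\theta)}{4\theta(1-c(\theta))}\,d\theta$.
\end{proposition}

\subsection{Tracing the messages on the residual formula}
Write $u^\el(l)=1-\pi_l^\el$ for SP run on $\vphi_t$. When $N_t=\theta n$, a free literal lies on average in about
\[
d_j=\frac{kr}2\binom{k-1}{j-1}\theta^{j-1}\Bigl(\frac{1-\theta}2\Bigr)^{k-j}\qquad(2\leq j\leq k)
\]
residual clauses of length $j$. Note that $d_2=c(\theta)$. This leads to the distributional SP operator $\sS=\sS_\theta$, cf.\ \cite{MMZ}. For a law $\nu$ on $[0,1]$ let $\mu=\psi(1-P,1-P')$, where $P,P'$ are independent with law $\nu$. Then $\sS\nu$ is the law of
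\begin{equation}\label{eq_S}
1-\prod_{j=2}^k\prod_{i=1}^{M_j}\Bigl(1-\prod_{h=1}^{j-1}\mu_{jih}\Bigr),
\end{equation}
where $M_j$ is Poisson with mean $d_j$, the $\mu_{jih}$ are copies of $\mu$, and all these variables are independent.

\begin{proposition}\label{prop_ideal}
There is an absolute constant $\eps_0>0$ with the following property. Let $r\leq(1+\eps_0)\ruc$, $0<\theta\leq1$ and $c(\theta)<1$. If laws $\nu_\ell$ on $[0,1)$ satisfy $d_{\mathrm{TV}}(\nu_{\ell+1},\sS\nu_\ell)\to0$, then their means tend to $0$.
\end{proposition}

For $r\leq\ruc$ this follows from a one-dimensional inequality. Beyond $\ruc$ that inequality is too weak, and we construct a Lyapunov function. The delicate case is $d_2\approx d_3\approx1$, which for $k=3$ is the point $p=2/5$ of the $(2+p)$-SAT model studied in \cite{MZ}.

We transfer the proposition to $\vphi_t$ in two steps. A free variable is \emph{$\ell$-settled} if every implied literal whose variable shares a clause of $\vphi_t$ with it has depth at most $\ell$. Put $\ell_0=\lceil(\ln\ln n)^2\rceil$ and $\eps_n=\exp(-\ln^3n)$.

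\begin{proposition}\label{prop_most}
Let $\gamma>0$. Under $\pr_\UC$, w.h.p.\ the following holds for all $t<T$. All depths are $O(\ln n)$, and all but $\gamma n$ free variables $x$ are $\ell_0$-settled and satisfy $u^{[\ell_0]}(x),u^{[\ell_0]}(\neg x)\leq\eps_n^3$.
\end{proposition}

It remains to show that the exceptional messages die out. Each 2-clause $l\vee l'$ of $R_t$ gives two arcs $\neg l\to l'$ and $\neg l'\to l$. Let $D(l)$ be the set of literals reachable from $l$, including $l$. We call $l$ \emph{cyclic} if $D(l)$ contains a directed cycle, and a variable is cyclic if one of its literals is. For a set $\cA$ of clauses of $R_t$, let $G(\cA)$ be the factor graph formed by $\cA$, by the 2-clauses that give an arc out of $D(l)$'s literals for some literal $l$ of $\cA$, and by the variables of all these clauses. The \emph{excess} $\exc G$ of a graph is its number of edges minus its number of vertices. We call $R_t$ \emph{sparse} if
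\[
\exc G(\cA)\leq|\cA|/10\qquad\text{whenever }|\cA|\leq\zeta n .
\]

\begin{proposition}\label{prop_sparse}
There is a constant $\zeta>0$ such that under $\pr_\UC$, w.h.p.\ $R_t$ is sparse for all $t<T$.
\end{proposition}

\begin{proposition}\label{prop_all}
Under $\pr_\UC$, w.h.p.\ the following holds for all $t<T$. Every implied literal $l$ has $p_{\vphi_t}(l)=1$, and every free variable $x$ that is not cyclic has $|p_{\vphi_t}(x)-\frac12|\leq n^{-2}$.
\end{proposition}

\subsection{The effect of cycles}
A directed cycle can carry a warning forever, so at cyclic variables \spd\ does deviate from the Unit Clause rule. The expected number of such steps is of constant order, just like the expected number of contradictions, so they cannot simply be discarded. We show by a switching argument that the values chosen in these steps do not matter.

\begin{proposition}\label{prop_transfer}
We have $\pr_\SP[\Theta\leq\theta_0]\to\exp(-I(\theta_0))$.
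\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_2}]
Success implies $\Theta=0$, so $\limsup\Erw[\suc(\vphi)]\leq\exp(-I(\theta_0))$. If $r\geq\ruc$, let $\theta_0$ decrease to the largest root of $c=1$ in $(0,1)$. As $c$ is smooth, $I(\theta_0)\to\infty$. This proves (ii).

Let $r<\ruc$, so that every $\theta_0$ is admissible. Take a small $\vartheta>0$, and put $t_1=\lceil(1-\vartheta)n\rceil$ and $\theta_0=\mathrm e^{-kr}\vartheta/2$. W.h.p.\ more than $\theta_0n$ of the variables after $x_{t_1}$ do not occur in $\vphi$. In that case $\Theta\leq\theta_0$ implies that $A_{t_1}$ is consistent.

Delete $x_1,\ldots,x_{t_1}$ from the factor graph of $\vphi$. In what remains, the expected numbers of cycles and of paths through $j$ variables are $O((2k^2r\vartheta)^j)$ and $O(n(2k^2r\vartheta)^j)$, respectively. So with probability $1-O(\vartheta)-o(1)$, where the constant depends on $k,r$ only, it is a forest of diameter $O(\ln n)$. On such a forest all depths are $O(\ln n)$, and by Lemma~\ref{lem_hard} \spd\ respects every implied literal. Propagation from a free variable reaches each variable at most once, so it causes no inconsistency. Hence $\liminf\Erw[\suc(\vphi)]\geq\exp(-I(\theta_0))-O(\vartheta)$. Letting $\vartheta\to0$ proves (i).
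\end{proof}

\appendix
\section{Details of the proofs}

\subsection{Preliminaries}
We use the inequalities of Chernoff, Bernstein and Azuma--Hoeffding in their standard forms. We also use the entropy inequality and its usual consequence,
\begin{equation}\label{eq_entropy}
\Erw_P[X]\leq\mathrm{KL}(P\|Q)+\ln\Erw_Q[\mathrm e^X],\qquad P[\mathcal E]\leq\frac{\mathrm{KL}(P\|Q)+\ln2}{\ln(1/Q[\mathcal E])}.
\end{equation}
Finally,
\begin{equation}\label{eq_mono}
\exc\Gamma\leq\exc G\quad\text{if the subgraph $\Gamma$ meets every component of $G$,}
\end{equation}
because a search from $\Gamma$ reaches each further vertex by a further edge.

\subsection{Proof of Proposition~\ref{prop_quasi}}
Here and in the next subsection we use the notation of Section~\ref{sec_1}, and implied constants are absolute. Let $B\sim\Bin(k,N/n)$, which has mean $\lambda$. Each clause of $\vphi$ independently leaves a clause of length $j$ in $\vphi_t$ with probability $2^{j-k}\pr[B=j]$. Given the lengths, all literals are independent and uniform. Note that $m2^{-k}\leq2N$.

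\subsubsection{Establishing Q1}
By the Chernoff bound $\pr[B\leq\lambda/10]\leq\mathrm e^{-0.66\lambda}$, and $\pr[B=j]\leq(\mathrm e\lambda/j)^j$. Hence the total length $S$ of the atypical clauses satisfies
\[
\ln\Erw[\mathrm e^S]\leq2N\Bigl((2\mathrm e)^{\lambda/10}\mathrm e^{-0.66\lambda}+\sum_{j>20\lambda}(2\mathrm e^2/20)^j\Bigr)\leq\delta N/2 .
\]
So \textbf{Q1} fails with probability at most $\exp(-\delta N/2)$.

\subsubsection{Establishing Q2}
A set $\cA$ as in \textbf{Q2} has at most $s=300\delta N/\lambda$ clauses. The expected number of clauses of $\vphi_t$ is at most $2N\Erw[2^B]\leq2N\mathrm e^\lambda$. So the expected number of such sets is at most $(2N\mathrm e^{\lambda+1}/s)^s\leq\exp(600\delta N)$. Given the lengths, reveal the literals of $\cA$ one by one. Each repeats an earlier variable with probability at most $30\delta$. Thus \textbf{Q2} fails with probability at most
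$(\mathrm e^{600}\cdot2^{30}\cdot30\delta)^{\delta N}\leq\exp(-\delta N)$.

\subsubsection{Establishing Q3}
Let $D_j$ be the expected number of occurrences of a given literal in clauses of length $j$. Then
\begin{equation}\label{eq_D}
\sum_jD_j2^{1-j}=m2^{-k}\lambda/N\leq2\lambda .
\end{equation}
For a weighting $w$ and $j\leq20\lambda$ we have $(2\bar w)^j\leq\mathrm e$, and so $z(w)\leq6\lambda$. Fix $w$ and signs $s_l=\pm1$. The sum $\sum_ls_lZ_l(w)$ has one independent term for each clause of $\vphi$. Each term has absolute value at most $20\lambda\eps$, and the expected absolute values add up to at most $12\lambda N$. By Bernstein's inequality the sum exceeds its mean by $\delta^2N$ with probability at most
$\exp(-\Omega(\delta^4N/(\lambda^2\eps)))\leq\exp(-N/\delta)$.
There are $\exp(O(\lambda N))$ choices of $w$ and the signs. So \textbf{Q3} fails with probability at most $\mathrm e^{-N}$. \qed

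\subsection{Proof of Proposition~\ref{prop_trace}}
At iteration $\ell$, call a typical clause \emph{light} if all its warnings $\eta_e^\el$ are at most $\eps$, and \emph{heavy} otherwise. Let $h_l^\el$ be the sum of $-\ln(1-\eta_e^\el)$ over the occurrences $e$ of $l$ in light clauses. A variable $x$ is \emph{tilted} if $|h_x^\el-h_{\neg x}^\el|>\sqrt\delta$. An occurrence is \emph{strong} if $\mu_e^\el>0.6$. Since $0.6^{\lambda/20-1}\leq\eps$,
\begin{equation}\label{eq_strong}
\text{more than half of the occurrences in a heavy clause are strong.}
\end{equation}
We prove by induction on $\ell$ that
\begin{equation}\label{eq_ind}
\text{the heavy clauses have total length at most $10\delta N$, and at most $\delta N$ variables are tilted.}
\end{equation}

Assume \eqref{eq_ind} at iteration $\ell$. Let $U$ be the set of variables that are tilted or occur in a clause that is not light. By \textbf{Q1}, $|U|\leq12\delta N$. Put $v(l)=\psi(\exp(-h^\el_{\neg l}),\exp(-h^\el_l))$. By \eqref{eq_psi} and \eqref{eq_lip}, $v(l)+v(\neg l)\leq1$, and $v(l)\leq\frac12+\sqrt\delta$ unless the variable of $l$ is tilted. Also by \eqref{eq_lip},
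\begin{equation}\label{eq_v}
|\mu_e^\elp-v(l(e))|\leq2\eps\quad\text{if all other occurrences of the variable of $e$ are in light clauses.}
\end{equation}

\emph{Heavy clauses.} Suppose that the heavy clauses at iteration $\ell+1$ have total length above $10\delta N$. Choose some of them with total length in $(10\delta N,10\delta N+k]$, and add the heavy clauses of iteration $\ell$. This gives a set $\cA$ with $\len\cA\leq30\delta N$. By \eqref{eq_strong} it contains more than $5\delta N$ occurrences that are strong at iteration $\ell+1$. By \textbf{Q2}, at most $2\delta N$ occurrences in $\cA$ share their variable with another occurrence in $\cA$. By \eqref{eq_v}, the variable of any other strong occurrence is tilted at iteration $\ell$ or lies in an atypical clause. There are at most $2\delta N$ such variables, a contradiction.

\emph{Tilted variables.} For literals of $U$ put $w^-=0$ and $w^+=1$. For the other literals obtain $w^-$ by rounding $\max\{v-2\eps,0\}$ down to the grid, and $w^+$ by rounding $v+2\eps$ up. Then $w^-(l(e))\leq\mu_e^\elp\leq w^+(l(e))$ for all $e$. Moreover $\bar w^-\leq\frac12$ and $\bar w^+-\bar w^-\leq13\delta$, so both are weightings. We claim that
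\[
Z_l(w^-)\leq h_l^\elp\leq(1+\eps)Z_l(w^+).
\]
The upper bound holds because $-\ln(1-\eta)\leq(1+\eps)\eta$ for $\eta\leq\eps$. For the lower bound, an occurrence that contributes to $Z_l(w^-)$ has no sibling with its variable in $U$. So its clause has at most one strong occurrence, and it is light by \eqref{eq_strong}. Next, by \eqref{eq_D},
\[
0\leq z(w^+)-z(w^-)\leq\sum_{1\leq j\leq20\lambda}D_j\bigl((\bar w^+)^{j-1}-(\bar w^-)^{j-1}\bigr)=O(\lambda^2\delta).
\]
By \textbf{Q3}, all but $2\delta^{5/4}N\leq\delta N$ literals satisfy $|Z_l(w^\pm)-z(w^\pm)|\leq\delta^{3/4}$ for both signs. For these literals $h_l^\elp$ lies in one common interval of length $O(\delta^{3/4})\leq\sqrt\delta$. This proves \eqref{eq_ind} at iteration $\ell+1$.

At iteration $0$ no occurrence is strong, so no clause is heavy, and the last paragraph applies with $U=\emptyset$ and $v\equiv\frac12$. So \eqref{eq_ind} holds for all $\ell$. Taking $\ell=\omega$, we get $|2p_{\vphi_t}(x)-1|=|v(x)-v(\neg x)|\leq2\sqrt\delta$ for $x\notin U$. Thus $\sum_x(2p_{\vphi_t}(x)-1)^2\leq4\delta N+|U|\leq16\delta N$. \qed

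\subsection{Deferred decisions}
From now on we use the notation of Section~\ref{sec_2}. We generate $\pr_\UC$ in the standard way \cite{Ach,CF}, processing one literal at a time. If there is a unit clause we process its literal. Otherwise we take the first unprocessed variable and toss a coin; this is a \emph{free step}. Processing a literal makes it true and reveals all occurrences of its variable. A clause is revealed completely once it is satisfied or has at most one unrevealed position. The other clauses are \emph{open}. The \emph{history} at time $t$ is what has been revealed when exactly $A_t$ has been processed. Given the history, the literals of $R_t$ are independent and uniform on the $2N_t$ free literals.

While a clause is open, its length is a Markov chain whose transitions do not depend on which literal is processed, and different clauses move independently. So when $N=\theta n$ variables are left, the number $C_j$ of open clauses of length $j\geq2$ is binomial with parameters $m$ and $\binom kj\theta^j(\frac{1-\theta}2)^{k-j}$. (For this statement, continue past contradictions by discarding violated clauses.) With probability $1-O(n^{-10})$ we therefore have at all times
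\[
|C_j-2Nd_j/j|\leq n^{2/3}\qquad(2\leq j\leq k).
\]
We call a history, or its residual formula, \emph{regular} if this holds.

Fix a regular history with $t<T$. To explore the sets $D(l)$ of $s$ given literals, take the literals $l'$ found so far one by one and reveal the 2-clauses that contain $\neg l'$. There is a constant $\zeta_0>0$ such that, until $\zeta_0n$ literals have been found, the number of clauses revealed in each step is dominated by a binomial variable of mean $1-\kappa$. The number $Y$ of literals found, counted with multiplicity, is always $O(n)$. So the Chernoff bound gives a constant $C$ with
\begin{equation}\label{eq_tail}
\pr[Y>y]\leq\exp(Cs-y/C)\qquad\text{for all }y.
\end{equation}
A \emph{collision} is a newly found literal whose variable has been seen before. Each of the first $y\leq\zeta_0n$ literals is a collision with conditional probability $O(y/n)$. By \eqref{eq_tail}, w.h.p.
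\begin{equation}\label{eq_log}
\text{for all $t<T$ and all free literals $l$, the exploration of $D(l)$ meets $O(\ln n)$ clauses.}
\end{equation}
In the same way, the number of literals processed as a result of one free step has an exponential tail. Its mean is $1/(1-c(\theta))+o(1)$, as for a branching process with Poisson offspring of mean $c(\theta)$. We also use that w.h.p.\ the variable degrees in $\vphi$ are at most $\ln n$ and their squares sum to $O(n)$.

\begin{proof}[Proof of Proposition~\ref{prop_uc}]
Consider a free step from a regular history, with $N=\theta n$, $c=c(\theta)$ and chosen literal $l_0$. A \emph{trap} is a directed path of the form
\[
l_0\to\cdots\to l_i\to l_{i+1}\to\cdots\to l_{i+j-1}\to\neg l_i\qquad(i\geq0,\ j\geq1),
\]
where $l_0,\ldots,l_{i+j-1}$ have distinct variables. We identify two traps that use the same clauses. A trap makes the step inconsistent.

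Conversely, suppose that a clause is first violated after $v$ literals of this step have been processed. This clause and the $v-1$ clauses that forced literals form a connected graph on these $v$ variables. Its excess is $\sum(\text{length}-2)$. If all these clauses are 2-clauses, they contain a trap. Otherwise the graph has two cycles. That requires two collisions when we reveal all clauses on the processed variables, which has probability $n^{-2+o(1)}$.

For fixed $i,j$ the expected number of traps is $(c^{i+j}+o(1))/(4N)$, and it is always at most $(1-\kappa)^{i+j}/(4N)$. Here we use that for $j\geq2$ the part from $l_i$ to $\neg l_i$ can be read in two directions, and for $j=1$ its clause has only one ordering. Given one trap of bounded size, a second has probability $o(1)$. Summing over $i,j$, the step is inconsistent with probability
\[
h=\frac{c+o(1)}{4(1-c)^2N}.
\]
Stop the process at $T$ or when it ceases to be regular. The indicator of consistency, multiplied by $\prod(1-h)^{-1}$ over the free steps so far, is a bounded martingale of mean one. Each $h$ equals, up to $o(1/n)$, the expected decrease of $N$ times $c/(4(1-c)N)$. So $\sum h$ differs from a Riemann sum for $I$ by $o(1)$ and a martingale of variance $O(1/n)$. Hence on the event $\Theta\leq\theta_0$ the product tends to $\exp(I(\theta_0))$ in probability, and the assertion follows.
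\end{proof}

\begin{lemma}\label{lem_depth}
There is a constant $\Lambda>1$ such that, with $\pr_\UC$-probability $1-O(1/K)-o(1)$, for all $t<T$ the implied literals satisfy $\sum_l\Lambda^{\mathrm{depth}(l)}\leq Kn$.
\end{lemma}
\begin{proof}
Give the literal of a free step the weight $1$. The weight of a clause is the sum, over its falsified positions, of the weights of the literals that falsified them. A literal taken from a unit clause gets $\Lambda$ times the weight of that clause. By induction an implied literal $l$ has weight at least $\Lambda^{\mathrm{depth}(l)}$, at any time $t$.

Let $\Psi$ be $\Lambda$ times the total weight of the pending unit clauses, plus $\beta$ times the total weight of the open clauses. Stop at a violated clause, at an irregular history, or when $N\leq\theta_0n$. Suppose we process a literal of weight $W$. Unless the step is free, removing its unit clause lowers $\Psi$ by $W$. An open 2-clause becomes a unit clause with probability at most $1/N$, and a long clause does so with probability $O(n^{-2})$. On average at most $km/(2N)$ positions are falsified. So the expected change of $\Psi$ is at most
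\[
1-W+\Lambda(1-\kappa)W+\beta\frac{km}{2N}W+O(\Psi/n)\leq1-\kappa W/2+O(\Psi/n),
\]
if $\Lambda-1$ and $\beta$ are small positive constants. There are at most $n$ steps, so $\Erw[\Psi]=O(n)$ throughout. Summing the inequality gives $\Erw[\sum W]=O(n)$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem_hard}
Let $A_t$ be consistent and run SP on $\vphi_t$.
\begin{enumerate}
\item[(a)] If $u^\el(l)=1$, then $l$ is implied.
\item[(b)] If $l$ is implied with depth at most $\ell+1$, then $u^\el(l)=1$. Hence $p_{\vphi_t}(l)=1$ if its depth is at most $\omega$.
\item[(c)] Let $e$ be an occurrence of an $\ell$-settled variable, $\ell\geq1$. If its clause contains an implied literal, then $\eta_e^\el=0$. Otherwise $\eta_e^\el$ is the product of $\mu_f^\el$ over the free siblings $f$ only.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq_psi},
\begin{equation}\label{eq_mu_u}
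\mu_e^\elp\leq u^\el(\neg l(e)).
\end{equation}
This gives (a) by induction. Then (b) follows by induction from $\psi(0,\beta)=1$ for $\beta>0$. So does the second claim of (c). For the first claim let $f\sim e$ carry an implied literal $l$. We have $\pi_l^\elm=0$ by (b), and $\eta_f^\elm\leq\mu_e^\elm<1$ by (a). So $\pi^\elm_{l\setminus f}=0<\pi^\elm_{\neg l}$, and $\mu_f^\el=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_ideal}}
In this subsection implied constants are absolute, $\delta>0$ is a small absolute constant, $\eps_0$ is small in terms of $\delta$, and $c=c(\theta)$.

\subsubsection{Reduction to the critical point}
Let $z(\nu)=-2\ln(1-\Erw P)$, where $P$ has law $\nu$. By \eqref{eq_psi} and symmetry, $\Erw\mu\leq(1-\mathrm e^{-z(\nu)})/2$. By \eqref{eq_S} and the binomial theorem,
\[
z(\sS\nu)=2\sum_{j\geq2}d_j(\Erw\mu)^{j-1}\leq2^{1-k}kr\bigl((1-\theta\mathrm e^{-z(\nu)})^{k-1}-(1-\theta)^{k-1}\bigr)=\int_0^{z(\nu)}c(\theta\mathrm e^{-v})\,dv .
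\]
So $z^*=\limsup z(\nu_\ell)$ is finite and $z^*\leq\int_0^{z^*}c(\theta\mathrm e^{-v})\,dv$. Assume for contradiction that $z^*>0$. Then $c(\theta\mathrm e^{-v})$ has average at least $1$ on $[0,z^*]$. In particular $r>\ruc$. With $y=(k-1)\theta$,
\[
c(\theta)=\frac r\ruc\,y\Bigl(1-\frac{y-1}{k-2}\Bigr)^{k-2}\leq(1+\eps_0)\,y\mathrm e^{1-y}.
\]
The function $y\mathrm e^{1-y}$ increases to its maximum $1$ at $y=1$ and then decreases. For small $\eps_0$ the average can therefore reach $1$ only if $z^*\leq\delta$ and $|y-1|\leq\delta$. By Bernoulli's inequality $c\geq y(2-y)\geq1-\delta$. Moreover $d_j\leq(2\tau)^{j-2}/(j-1)!$, where $\tau=(k-2)y/(k-1-y)=1+O(\delta)$. So for large $\ell$ and $\nu=\nu_\ell$,
\begin{equation}\label{eq_crit}
\Erw P\leq\delta,\qquad1-\delta\leq c<1,\qquad\sum_{j\geq3}d_j\delta^{j-3}\leq d,\quad\text{where }1\leq d=1+O(\delta).
\end{equation}

\subsubsection{One scale}
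For $i\geq0$ put $s=2^{-i}$ and $\phi_i(x)=1-(1-x)^s$. Let
\[
\xi_i=\phi_i(P),\qquad F_i=\Erw\xi_i,\qquad\Omega_i=\Erw\phi_i(PP'),\qquad b_0=\Erw[\xi_0(1-\xi_0)],\qquad b_i=\Erw[\xi_i^2(1-\xi_i)]\quad(i\geq1).
\]
We claim that \eqref{eq_crit} implies
\begin{equation}\label{eq_scale}
F_i(\sS\nu)\leq cF_i-b_i^2/50+O(\delta)(\Omega_i+F_i^2).
\end{equation}
Write $X=(1-P)^s$, $Y=(1-P')^s$ and $W=(1-PP')^s$. These are positive, and $\phi_i(\mu)=1-X/W$. Since $X\leq W$, the number $A=F_i-\Erw\phi_i(\mu)=\Erw[(1-W)X/W]$ lies in $[0,\Omega_i]$. By \eqref{eq_S}, $F_i(\sS\nu)=1-\mathrm e^{-G}$ with $G=\sum_jd_j\Erw\phi_i(\mu_1\cdots\mu_{j-1})$ for independent copies $\mu_h$ of $\mu$. We have $\mu\leq P$, and $\phi_i(xx')\leq x'\phi_i(x)$ by convexity. Hence
\[
G\leq\bar G:=c(F_i-A)+d\,\Omega_i,\qquad\text{and}\qquad\bar G\geq cF_i .
\]
As $x-1+\mathrm e^{-x}$ increases for $x\geq0$, and $F_i\leq\delta$,
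\[
F_i(\sS\nu)\leq\bar G-(cF_i-1+\mathrm e^{-cF_i})\leq cF_i+\bigl(\Omega_i-A-\tfrac12F_i^2\bigr)+O(\delta)(\Omega_i+F_i^2).
\]
Symmetrising in $P,P'$ gives $\Omega_i-A-\frac12F_i^2=-\frac12\Erw[V]$, where
\[
V=\frac{X+Y}W+2W+XY-1-2X-2Y .
\]
So \eqref{eq_scale} follows once $\Erw[V]\geq b_i^2/25$. If $i=0$, then $W=X+Y-XY$, and $V=XY(1-W)/W\geq X(1-X)Y(1-Y)$, as required.

Let $i\geq1$ and, by symmetry, $X\leq Y$. Put $a=X/Y$ and $\beta=1-Y/W$. Expanding,
\[
V=a(1-Y)^2-\beta(1+a-2W)\geq a(1-Y)^2-(1+a)\beta(1-W).
\]
Concavity of $x^{2s}$ gives $W^2\leq X^2+Y^2-X^2Y^2$, so $1-\beta\geq(1+a^2(1-Y^2))^{-1/2}$. Therefore $1-\beta\geq1/\sqrt2$ and $0\leq\beta\leq a^2(1-Y)$. If $a\leq3/5$, then
\[
(1+a)\beta(1-W)\leq(1+a)a^2(1-Y)^2\leq0.96\,a(1-Y)^2 .
\]
If $a>3/5$, use $(1-Y)^2=(\beta+(1-\beta)(1-W))^2\geq4\beta(1-\beta)(1-W)$ to get
\[
(1+a)\beta(1-W)\leq\frac{8a}3\cdot\frac{(1-Y)^2}{2\sqrt2}\leq0.96\,a(1-Y)^2 .
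\]
In both cases $25V\geq a(1-Y)^2\geq X(1-X)^2\,Y(1-Y)^2$. Taking expectations proves \eqref{eq_scale}.

\subsubsection{Summing the scales}
Fix an integer $J$. Let $w_i=(3/2)^{i-J}$, $\|x\|^2=\sum_{i=0}^Jw_ix_i^2$ and $\cL(\nu)=\sum_{i=0}^Jw_iF_i$. We use the identity $\phi_{i-1}=2\phi_i-\phi_i^2$ twice.

First, $\phi_i(PP')^2\leq\phi_i(P)\phi_i(P')$ gives $\Omega_i\leq(\Omega_{i-1}+F_i^2)/2$, while $\Omega_0=F_0^2$. Hence $\sum_iw_i\Omega_i\leq4\|F\|^2$. Second, $q_i=\Erw[\xi_i^2]$ satisfies
\[
F_0=q_0+b_0,\qquad F_i=\tfrac12(F_{i-1}+q_i),\qquad q_{i-1}\leq q_i+3b_i\quad(i\geq1),\qquad q_J\leq F_J,
\]
where the third relation comes from $\xi_{i-1}^2-\xi_i^2=\xi_i^2(1-\xi_i)(3-\xi_i)$. Thus
\[
\|q\|\leq\sqrt{2/3}\,(\|q\|+3\|b\|)+F_J,\qquad\|F\|\leq\tfrac12\sqrt{3/2}\,\|F\|+\|q\|+\|b\| .
\]
So $\|F\|^2=O(\|b\|^2+F_J^2)$, uniformly in $J$. Summing \eqref{eq_scale} with the weights $w_i$ now gives, for small $\delta$,
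\[
\cL(\sS\nu)\leq c\cL(\nu)+F_J^2\leq c\cL(\nu)+\cL(\nu)^2 .
\]
Since $\sum_iw_i\leq3$, we get $\cL(\nu_{\ell+1})\leq c\cL(\nu_\ell)+\cL(\nu_\ell)^2+\alpha_\ell$, where $\alpha_\ell=3d_{\mathrm{TV}}(\nu_{\ell+1},\sS\nu_\ell)\to0$.

Choose $\ell^*$ such that \eqref{eq_crit} and $\alpha_\ell\leq(1-c)^2/4$ hold for all $\ell\geq\ell^*$. As $\nu_{\ell^*}$ lives on $[0,1)$, we have $F_i(\nu_{\ell^*})\to0$ as $i\to\infty$. So we can choose $J$ with $\cL(\nu_{\ell^*})\leq(1-c)/2$. The recursion preserves this bound, and then reads $\cL(\nu_{\ell+1})\leq\frac{1+c}2\cL(\nu_\ell)+\alpha_\ell$. Hence $\cL(\nu_\ell)\to0$ and $F_0(\nu_\ell)\to0$. This contradicts $z^*>0$. \qed

\subsection{Proof of Proposition~\ref{prop_most}}
Fix a large $K$. Condition on a regular history with $t<T$ that satisfies the bound of Lemma~\ref{lem_depth}, and in which the revealed degrees are at most $\ln n$ and have squares summing to at most $Kn$. Then all depths are at most $2\log_\Lambda n$. It suffices to prove the other assertion with conditional probability $1-o(1/n)$, and then to let $K\to\infty$.

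At most $K\Lambda^{-\ell}n$ literals have depth above $\ell$. By Cauchy--Schwarz, $O(\Lambda^{-\ell/2}n)$ free variables fail to be $\ell$-settled. Let $\nu_\ell$ be the conditional law of $u^\el(l)$ for a uniformly random free literal $l$, and let $\theta=N_t/n$. We claim that
\begin{equation}\label{eq_de}
d_{\mathrm{TV}}(\nu_{\ell+1},\sS_\theta\nu_\ell)=O(\Lambda^{-\ell/2})+o(1)\qquad\text{uniformly for }1\leq\ell<\ell_0 .
\end{equation}
Let $x$ be a random free variable. Up to $o(1)$ in total variation, the numbers of residual $j$-clauses that contain $x$, and that contain $\neg x$, are independent Poisson variables with means $d_j$. The other free literals of these clauses are independent and uniform. Balls of radius $O(\ell_0)$ in the factor graph of $\vphi_t$ have size $n^{o(1)}$. So with probability $1-o(1)$ the explorations away from $x$ that start at these literals avoid each other and the clauses of $x$. They can therefore be coupled with independent copies of the ball around a random free literal $l$. Thus the messages of these literals at iteration $\ell$ are, up to $o(1)$, independent copies of $\psi(\pi^\elm_{\neg l},\pi^\elm_l)$. By Lemma~\ref{lem_hard}(c), the pair $(u^\el(x),u^\el(\neg x))$ is within $O(\Lambda^{-\ell/2})+o(1)$ of two independent copies of \eqref{eq_S} built from such messages. Using this at $\ell$ and at $\ell+1$ gives \eqref{eq_de}.

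Take any sequence of such histories with $n\to\infty$. For fixed $\ell$ the sizes of the balls that determine $u^\el(l)$ are tight, by the bound on the squared degrees. Balls of bounded size give finitely many values, all below $1$ by Lemma~\ref{lem_hard}(a). So along a subsequence $\theta$ converges, and each $\nu_\ell$ converges in total variation to a law on $[0,1)$. By \eqref{eq_de}, Proposition~\ref{prop_ideal} applies to the limits.

Let $\gamma'>0$ be so small that $\sum_jd_j\gamma'^{\,j-1}\leq(1-\kappa)\gamma'$. Along the subsequence there is then a fixed $L$ such that, for large $n$, the mean of $\nu_L$ is at most $\gamma'$ and the distance in \eqref{eq_de} is at most $\kappa\gamma'/2$ for $\ell\geq L$. Suppose that $\int u^s\,d\nu_\ell\leq\gamma'$ for some $s\in(0,1]$ and $L\leq\ell<\ell_0$. The variable \eqref{eq_S} is at most the sum of the products it contains, and $\mu\leq P$. So subadditivity of $u^s$ gives $\int u^s\,d\nu_{\ell+1}\leq(1-\kappa/2)\gamma'$. By Jensen's inequality $\int u^{bs}\,d\nu_{\ell+1}\leq\gamma'$, where $b\in(0,1)$ is defined by $((1-\kappa/2)\gamma')^b=\gamma'$. By induction,
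\[
\int u^{s}\,d\nu_{\ell_0}\leq\gamma'\qquad\text{for }s=b^{\ell_0-L}=o(\ln^{-3}n).
\]
Markov's inequality gives $\nu_{\ell_0}((\eps_n^3,1])\leq\gamma'+o(1)$. As $\gamma'$ and the sequence of histories were arbitrary, $\nu_{\ell_0}((\eps_n^3,1])=o(1)$ uniformly.

Finally, count the free literals with $u^{[\ell_0]}(l)>\eps_n^3$ whose ball of radius $2\ell_0+2$ has maximum degree at most $2\ln n$. This count has mean $o(n)$, and changing one unrevealed literal changes it by $n^{o(1)}$. By Azuma--Hoeffding it is at most $\gamma n/2$ with probability $1-o(1/n)$. With probability $1-o(1/n)$ no degree exceeds $2\ln n$. \qed

\subsection{Proof of Proposition~\ref{prop_sparse}}
Condition on a regular history with $t<T$, and fix a set $\cA$ of $s\leq\zeta n$ open clauses. Reveal their literals and explore $G(\cA)$. Its excess is the number of collisions minus $s$. Let $M=C_1\ln(n/s)$ for a large constant $C_1$. By \eqref{eq_tail}, more than $Ms$ literals are found with probability at most $(s/n)^{5s}$. If $\zeta$ is small, then $Ms\leq\zeta_0n$, and so for $b\geq1$
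\begin{equation}\label{eq_exc}
\pr[\exc G(\cA)\geq b]\leq(s/n)^{5s}+\bigl(O(M^2s/n)\bigr)^{s+b}.
\end{equation}
There are $(O(n/s))^s$ sets of size $s$. Take $b=\lfloor s/10\rfloor+1$. For small $\zeta$, some set of size $s$ violates sparsity with probability at most $2(s/n)^{0.9b}$. The sum over $s\geq10$ is $O(n^{-1.8})$, which allows a union bound over $t$. The sum over all $s$ is $o(1)$, which settles $t=0$.

Now suppose that $R_{t-1}$ is sparse, but $\exc G(\cA)\geq1$ in $R_t$ for some $|\cA|<10$. By \eqref{eq_mono}, $G(\cA)$ contains a clause that became shorter in step $t$. Add this clause to $\cA$. Again by \eqref{eq_mono}, the excess stays positive. The clauses that became shorter are determined by the history, and w.h.p.\ there are $O(\ln^2n)$ of them for every $t$. So there are $n^{s-1+o(1)}$ candidate sets of each size $s\leq10$. By \eqref{eq_exc} with $b=1$, the total probability is $n^{-2+o(1)}$ for each $t$. \qed

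\subsection{Proof of Proposition~\ref{prop_all}}
Assume \eqref{eq_log} and the conclusions of Propositions~\ref{prop_most} and~\ref{prop_sparse}. The rest is deterministic. The claim on implied literals is Lemma~\ref{lem_hard}(b).

In this proof $e,e',f$ denote occurrences in long clauses of $R_t$. Say that $f$ is \emph{linked} to $e$ if $\neg l(e)\in D(l(f))$. By contraposition this relation is symmetric. A link corresponds to a non-backtracking walk in the factor graph that starts with the edge $f$, passes through 2-clauses and ends with the edge $e$. Likewise, if $l(f)$ is cyclic, there is a non-backtracking walk that starts with $f$ and ends by going round a cycle of 2-clauses forever.

By \eqref{eq_mu_u} and Lemma~\ref{lem_hard}(c),
\begin{equation}\label{eq_rec}
\eta_e^\elp\leq\prod_{f\sim e}u^\el(\neg l(f)),\qquad
u^\el(\neg l)\leq\sum_{e:\,l(e)=\neg l}\eta_e^\el+\sum_{l\to l'}u^\elm(\neg l'),
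\end{equation}
the second bound provided that the variable of $l$ is $\ell$-settled. If $l$ is not cyclic we can iterate the second bound along the directed paths from $l$. By \eqref{eq_log} these have length $O(\ln n)$, and the number of resulting terms is at most some $Q=n^{O(1)}$.

\subsubsection{Confining the large warnings}
Let $\cA_0$ be the set of residual clauses that contain an exceptional variable of Proposition~\ref{prop_most}. For small $\gamma$, the bound on the squared degrees gives $|\cA_0|\leq\zeta n/13$. Choose $H\supseteq\cA_0$ with $|H|\leq\zeta n$ to maximise $\exc G(H)-|H|/5$. The maximum is at least $-\frac65|\cA_0|$, and by sparsity it is at most $-|H|/10$. So $|H|\leq12|\cA_0|\leq\zeta n-2$. Therefore adding one or two clauses to $H$ cannot increase the excess.

Call an occurrence $f$ outside $H$ \emph{exposed} if $l(f)$ is cyclic or $D(l(f))$ contains a literal whose variable is in $G(H)$. We claim:
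\begin{enumerate}
\item[(1)] no long clause outside $H$ has two exposed occurrences;
\item[(2)] if unexposed occurrences of long clauses $a,a'\notin H$ are linked, then $a$ and $a'$ do not both have an exposed occurrence.
\end{enumerate}
Otherwise there is a non-backtracking walk through $a$, or through $a$ and $a'$, each end of which either stops on first reaching $G(H)$ or goes round a cycle of 2-clauses. Let $\Gamma$ be the connected graph it traces. No edge of $\Gamma$ is in $G(H)$, and all its vertices outside $G(H)$ have degree at least two. Moreover, $\Gamma$ meets $G(H)$ or properly contains a cycle. Hence $\exc(G(H)\cup\Gamma)>\exc G(H)$. By \eqref{eq_mono} this contradicts the choice of $H$.

Call $e$ outside $H$ \emph{safe} if none of its siblings is exposed. We show by induction on $\ell>\ell_0$ that
\begin{equation}\label{eq_confine}
\eta_e^\el\leq\eps_n^3\quad\text{if $e$ is safe},\qquad\eta_e^\el\leq\eps_n^2\quad\text{for all $e$ outside $H$.}
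\end{equation}
Let $f$ be unexposed. Then $D(l(f))$ contains no exceptional variable, and every occurrence linked to $f$ is outside $H$. Iterate \eqref{eq_rec}, stopping at iteration $\ell_0$. This bounds $u^\elm(\neg l(f))$ by at most $Q$ terms. Each term is at most $\eps_n^3$ or is an earlier warning at an occurrence linked to $f$. So $u^\elm(\neg l(f))\leq Q\eps_n^2$. A safe $e$ has two unexposed siblings, whence $\eta_e^\el\leq Q^2\eps_n^4\leq\eps_n^3$. If $e$ is not safe, then by (1) it still has an unexposed sibling $f$. Every $e'$ linked to $f$ is safe, by (1) if $e'$ is exposed and by (2) if it is not. So $\eta_e^\el\leq Q\eps_n^3\leq\eps_n^2$. This proves \eqref{eq_confine}.

\subsubsection{Removing the large warnings}
Let $L=O(\ln n)$ exceed all depths and the lengths of all directed paths from non-cyclic literals. Define
\[
B_j=\{e:\eta_e^\el>Q^j\eps_n\text{ for some }\ell\geq\ell_0+(j+1)L\}.
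\]
These sets decrease, and by \eqref{eq_confine} their elements lie in clauses of $H$. By \eqref{eq_rec}, if $e\in B_{j+1}$, then each sibling of $e$ has a cyclic literal or is linked to an element of $B_j$.

Suppose that $e\in B_J$. Put $E_0=\{e\}$. Given $E_i\subseteq B_{J-i}$ with $i<J$, choose for each sibling with a non-cyclic literal of each element of $E_i$ a linked element of $B_{J-i-1}$. Add these to obtain $E_{i+1}$. Let $\cA_i'\subseteq H$ be the set of clauses of $E_i$, and let $a_i=|\cA_i'|$. Every occurrence in a clause of $\cA_i'$, except perhaps $e$, has a cyclic literal or is an end of a chosen link. Let $\Gamma_i\subseteq G(\cA_{i+1}')$ be the union of the corresponding walks. In $\Gamma_i$ all variables and 2-clauses have degree at least two, and all clauses of $\cA_{i+1}'$ have degree at least one. The clauses of $\cA_i'$ have degree at least three, except that the clause of $e$ may have degree two. By sparsity and \eqref{eq_mono},
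\[
a_{i+1}/5\geq2\exc\Gamma_i\geq(a_i-1)-(a_{i+1}-a_i).
\]
So $a_{i+1}\geq\frac54a_i$ once $a_i\geq2$. Also $a_2\geq2$. Indeed, if $a_2=1$, then $\Gamma_0$ has minimum degree at least two and excess at most zero, so it is a single cycle through the clause of $e$. Then $E_1$ contains a sibling of $e$. So that clause has degree at least three in $\Gamma_1$, and $\exc\Gamma_1>0$, contradicting sparsity.

Since $a_i\leq m$, we conclude that $B_J=\emptyset$ for some $J=O(\ln n)$. As $\omega/\ln^2n\to\infty$, one more use of \eqref{eq_rec} gives $u^{[\omega]}(\neg l)\leq Q^{J+1}\eps_n\leq n^{-2}$ for every free literal $l$ that is not cyclic. The assertion follows from \eqref{eq_psi}. \qed

\subsection{Proof of Proposition~\ref{prop_transfer}}
Call $t$ \emph{good} if $t<T$ and $R_t$ is regular and sparse. Let $Z_t$ be the number of cyclic variables if $t$ is good, and $Z_t=0$ otherwise. Step $t+1$ is \emph{special} if $t$ is good and $x_{t+1}$ is free and cyclic. The hybrid law $\pr_\hyb$ follows \spd\ in special steps and the Unit Clause rule in all other steps.

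In a sparse formula each graph $G(\{a\})$ has at most one cycle. This has two consequences. A shortest directed walk from a cyclic literal that repeats a literal, which we call a \emph{lasso}, visits distinct variables until its last step. And two directed cycles that share a variable are equal up to contraposition.

\begin{lemma}\label{lem_contig}
Under $\pr_\hyb$ the expected number of special steps is $O(1)$. Every event of $\pr_\UC$-probability $o(1)$ has $\pr_\hyb$-probability $o(1)$.
\end{lemma}
\begin{proof}
We first show that $\Erw_\UC[\mathrm e^{\beta Z_t}]=O(1)$ for some constant $\beta>0$. Given a regular history with $t<T$, the expected number of families of variable-disjoint directed cycles on $s$ variables in total is at most
\[
\binom{N_t}s2^ss!\,\Bigl(\frac{2C_2}{(2N_t)^2}\Bigr)^s\leq(1-\kappa)^s .
\]
By contraposition, each cyclic variable has a literal that is reachable from a directed cycle. Given a family, let $Y$ be the number of literals reachable from the $2s$ literals on its variables. By \eqref{eq_tail} and Jensen's inequality, $\Erw[\mathrm e^{\beta Y}]\leq\mathrm e^{O(\beta s)}$ for small $\beta$. So $\Erw_\UC[\mathrm e^{\beta Z_t}]\leq\sum_{s\geq0}(1-\kappa)^s\mathrm e^{O(\beta s)}=O(1)$.

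Let $K_t$ be the relative entropy of $\pr_\hyb$ with respect to $\pr_\UC$, both restricted to $\vphi$ and the first $t$ values. The restricted law $\pr_\hyb$ is invariant under permutations of $x_{t+1},\ldots,x_n$. Also $Z_t=0$ unless $n-t>\theta_0n$. By the chain rule and \eqref{eq_entropy},
\[
K_{t+1}-K_t\leq\pr_\hyb[\text{step $t+1$ is special}]=\frac{\Erw_\hyb[Z_t]}{n-t}\leq\frac{K_t+O(1)}{\beta\theta_0n}.
\]
Hence $K_n=O(1)$. The first claim follows from the same display, and the second from \eqref{eq_entropy}.
\end{proof}

Fix a Lipschitz function $\chi:[0,1]\to[0,1]$ and consider the martingale $M_t=\Erw_\UC[\chi(\Theta)\mid\vphi,\sigma(x_1),\ldots,\sigma(x_t)]$. If $A_t$ is consistent and $x_{t+1}$ is free, let $\Delta_t$ be the absolute difference between the two possible values of $M_{t+1}$. Otherwise let $\Delta_t=0$. Martingale increments are orthogonal, so $\sum_t\Erw_\UC[\Delta_t^2]\leq1$, and thus
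\begin{equation}\label{eq_delta}
\sum_t\Erw_\UC[\Delta_t]\leq\sqrt n .
\end{equation}
In other words, a typical coin has little influence. We show that the same is true of the coins in special steps.

\begin{lemma}\label{lem_switch}
We have $\sum_t\Erw_\UC[\Delta_t\one\{\text{step $t+1$ is special}\}]=o(1)$.
\end{lemma}
\begin{proof}
Condition on a regular history with $t<T$ and $x=x_{t+1}$ free. Then $R=R_t$ is uniform among the formulas with the given clause lengths, and $\Delta_t=\Delta(R)$ is a function of $R$.

Fix a large $K$. Call $R$ \emph{simple} if the step is special, the variables of $D(x)\cup D(\neg x)$ have at most $K$ occurrences in total, and at least $\alpha n$ free variables do not occur in $R$. For a small constant $\alpha>0$ the last condition fails with probability $o(1/n)$. The expected number of lassos from $x$ or $\neg x$ on $v$ variables is $O(v(1-\kappa)^v/n)$. Given such a lasso, the expected number of occurrences of the variables of $D(x)\cup D(\neg x)$ is $O(v)$, by \eqref{eq_tail}. So the probability that the step is special but $R$ is not simple is $O(1/(Kn))$.

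Let $R$ be simple. Take the cycle $l_1\to\cdots\to l_j\to l_1$ of a lasso from $x$ or $\neg x$, numbered so that the variable of $l_1$ has the smallest index. Define $R'$ by two changes.
\begin{itemize}
\item In all clauses off the cycle, replace each $l_i$ by $l_1$ and each $\neg l_i$ by $\neg l_1$.
\item Replace the clause of the arc $l_j\to l_1$ by $y\vee y'$, where $y\neq y'$ are free variables that do not occur in $R$.
\end{itemize}
There are $\Omega(n^2)$ choices of $R'$, all with the same clause lengths as $R$.

Run the Unit Clause process on $R$ and on $R'$, with the same coin for each variable. In $R$, propagation sets $l_1,\ldots,l_j$ in the same step and to the same value, and it does so no later than the turn of $l_1$. In $R'$ the literal $l_1$ plays the role of all of them. The remaining path $l_1\to\cdots\to l_j$ is untouched until $l_1$ is set, and afterwards it is a tree that affects nothing else. The clause $y\vee y'$ is isolated. So the two runs agree on all variables other than those of $l_2,\ldots,l_j,y,y'$, and they become inconsistent in the same step, if at all. Hence $|\Delta(R)-\Delta(R')|=O(K/n)$.

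Each $R'$ arises from at most $C_Kn$ simple formulas, for a constant $C_K$. Indeed, there are at most $m$ choices for the replaced clause. The literals $l_1,\ldots,l_j$ lie in the set $D(x)\cup D(\neg x)$ of $R'$, which has at most $2K$ elements. It remains to say where each of the at most $K$ occurrences of the variable of $l_1$ came from, and to order the restored clause. Double counting gives
\[
\Erw[\Delta(R)\one\{R\text{ is simple}\}]=O(C_K/n)\bigl(\Erw[\Delta(R)]+K/n\bigr).
\]
Average over the histories and sum over $t$. By \eqref{eq_delta} the sum in the lemma is $O(1/K)+O(KC_K/\sqrt n)$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_transfer}]
Let $\pr_J$ follow \spd\ in the first $J$ special steps only, and the Unit Clause rule otherwise. Its density with respect to $\pr_\UC$ is at most $2^J$. By Lemma~\ref{lem_contig} its total variation distance from $\pr_\hyb$ is $O(1/J)$. Under $\pr_J$ the increment $M_{t+1}-M_t$ has conditional mean zero unless the step is special, and in that case its absolute value is at most $\Delta_t$. So by Lemma~\ref{lem_switch},
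\[
\bigl|\Erw_J[\chi(\Theta)]-\Erw_\UC[\chi(\Theta)]\bigr|=\bigl|\Erw_J[M_n-M_0]\bigr|\leq2^J\cdot o(1).
\]
Letting $n\to\infty$ and then $J\to\infty$ gives $\Erw_\hyb[\chi(\Theta)]-\Erw_\UC[\chi(\Theta)]\to0$ for every Lipschitz $\chi$. Proposition~\ref{prop_uc} holds in a neighbourhood of $\theta_0$, and $I$ is continuous there. Hence $\pr_\hyb[\Theta\leq\theta_0]\to\exp(-I(\theta_0))$.

By Lemma~\ref{lem_contig}, also under $\pr_\hyb$ w.h.p.\ every $t<T$ is good and satisfies the conclusion of Proposition~\ref{prop_all}. At such times the transition probabilities of $\pr_\hyb$ and $\pr_\SP$ differ by at most $n^{-2}$. So the two processes can be coupled to agree up to time $T$ w.h.p. The event $\Theta\leq\theta_0$ is decided by that time.
\end{proof}

\end{document}
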